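# Sample complexity of the distinct elements problem with limited memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many draws with replacement are needed to estimate the number of colors in an urn of $k$ balls to within $\pm\Delta$, when only $s$ bits can be kept between draws. Let $D=\min\{k,k^2/\Delta^2\}$. For all $\Delta\le ck$ and all $s$ from logarithmic to linear in $k$, the answer is $k+kD/s$ up to polylogarithmic factors. When $s\ge(k/\Delta)^{2+\delta}$, it is $\frac{k}{\log s}\log\frac k\Delta$ up to constant factors. If the draws are instead held in batches of size $k/\mathrm{polylog}\,k$ by any number of machines that speak in turn, the communication required is $D$ bits, again up to polylogarithmic factors.

The main tool is a data processing inequality for Poisson mixtures. If two priors share their top atom and logarithmically many moments, then $B$ bits of communication separate them little better than $B$ direct draws from the prior would.

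## 1 The Distinct Elements problem with limited memory

This paper concerns the following question:

> *Balls are drawn at random, one at a time, from an urn of $k$ colored balls. How many draws does an observer with $s$ bits of memory need in order to estimate the number of colors?*

The two extreme cases are well studied. With unlimited memory, Wu and Yang [WY16] showed that an additive error $\Delta\in[k^{1/2+\delta},ck]$ costs $\Theta(\frac{k}{\log k}\log\frac k\Delta)$ draws. With one complete pass over the urn, a relative error $\epsilon$ costs $\Theta(\epsilon^{-2}+\log k)$ bits [IW03, KNW10]. Each result treats the other resource as free. Neither says how much memory a sublinear sample requires, or how far additional samples can make up for a small memory.

### 1.1 Main results

Colors are labels from a known set whose size is between $k$ and $k^{10}$. We write $C$ for the number of colors in the urn.

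**Definition 1.** An *$s$-bit estimator* reads independent draws $X_1,\dots,X_n$ once. It updates a state $Z_t=f_t(Z_{t-1},X_t,\omega)\in\{0,1\}^s$ and outputs an integer $\hat C(Z_n,\omega)$. The maps are arbitrary and the random seed $\omega$ is free. The sample complexity $n^*(k,\Delta,s)$ is the least $n$ for which some $s$-bit estimator satisfies $\mathbb P[|\hat C-C|\ge\Delta]\le0.1$ on every urn of $k$ balls.

Table 1 collects our bounds. Throughout,
$$D=\min\{k,\ k^2/\Delta^2\}.$$

| Memory | Lower bound | Upper bound | Estimator |
|---|---|---|---|
| $s\le D$ | $\Omega\left(k+\dfrac{kD}{s\log^{11}k}\right)$ | $O\left(\dfrac{kD\log^2k}{s}\right)$ | Sweeping (Section 2.1) |
| $D\le s\le(k/\Delta)^{2+\delta}$ | $\Omega(k)$ | $O(k\log^2k)$ | Sweeping |
| $s\ge(k/\Delta)^{2+\delta}$ | $\Omega\left(\dfrac{k}{\log s}\log\dfrac k\Delta\right)$ | $O_\delta\left(\dfrac{k}{\log s}\log\dfrac k\Delta\right)$ | Linear (Section 2.2) |

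*Table 1. Bounds on $n^*(k,\Delta,s)$ for $1\le\Delta\le ck$ and $c_1\log k\le s\le k$. Here $c$ is a small and $c_1$ a large absolute constant, $\delta\in(0,1)$ is fixed, and $k$ is sufficiently large.*

Our results have three main consequences.

**Trading samples for memory.** Up to logarithmic factors, $n\ge k$ draws suffice exactly when $(n/k)\,s\ge D$. With polylogarithmic memory, an error $\epsilon k\ge\sqrt k$ therefore takes $\tilde\Theta(k/\epsilon^2)$ draws, and an error $\sqrt k$ takes $\tilde\Theta(k^2)$. With unlimited memory, $O(k\log k)$ draws give the exact answer.

**Sublinear sample size.** The factor $\log k$ gained in [WY16] becomes $\log s$. For $\Delta=ck$, the optimal sample size $O(k/\log k)$ is attainable if and only if $s=k^{\Omega(1)}$.

**Communication.** Suppose each of several machines holds $\lfloor k/(10\log k)^3\rfloor$ independent draws. The machines share a random seed and speak once each, in order. Each broadcasts a nonempty prefix-free message, which may depend on the earlier ones. Let $B^*$ be the least worst-case total length, over any number of machines, from which $C$ can be estimated as in Definition 1. Then
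$$\frac{D}{\log^9k}\lesssim B^*\lesssim D\log k+\log^4k.\tag{1}$$

The lower bound in (1) and the term $kD/s$ in Table 1 both come from Theorem 3, our main technical result. It applies to any additive functional that is poorly approximated by polynomials (Theorem 4). All our lower bounds also hold for estimating the support size of a distribution. They hold as well for estimating its total variation distance to uniformity, which equals $1-C/k$ for an urn with labels in $[k]$.

We leave open the polylogarithmic gaps, and the extension of (1) to machines that speak repeatedly.

### 1.2 Related work

**Statistics literature.** The sample complexity with unlimited memory was developed in [RRSS09, VV11, WY15, WY16]. Polyanskiy and Wu [PW19] treated Bernoulli sampling by convex duality and complex analysis. The standard lower bound technique, which goes back to [LNS99], uses two priors with matching moments to make the *entire sample* uninformative. We use such priors when the entire sample distinguishes them easily, and show that the difference does not survive compression. Our priors are built from the discrete Chebyshev computation in [WY16, Lemma 1].

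**Computer science literature.** The $\epsilon^{-2}$ space bound extends to several passes [CR12] and to randomly ordered data [CCM08]. The closest earlier work is by Woodruff [Woo09], who considered independent uniform draws from an unknown set. He showed that long streams can beat the $\epsilon^{-2}$ bound, and that the bound persists for a particular range of stream lengths and set sizes.

Tradeoffs between samples and memory have been studied for collision probability [CMVW16], uniformity testing [DGKR19] and large frequency moments [LZ23, BGL+24]. Low-memory entropy estimators appear in [ABIS19, AMNW22], and [ABIS19] asks for such tradeoffs for property estimation in general.

Two familiar approaches do not reach the bound $kD/s$. Splitting the stream between two parties fails, because a party with $O(k\log k)$ draws can solve the problem alone. Testing against one known urn also fails, because checking $O(k/\Delta)$ random colors detects the difference. We therefore take both hypotheses to be mixtures. The machines are then dependent under both, unlike in the distributed data processing inequality of [BGM+16].

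We borrow three further ideas. Selecting colors by hashing is classical; see [Gib01]. The ghost sample in Lemma 2 is the device of Steinke and Zakynthinou [SZ20]. Lemma 4 uses the observation, also central to [DGKR19], that a small memory holds little information about a typical color.

### 1.3 Organization

Section 2 gives the estimators. Section 3 proves the data processing inequality, and Section 4 derives the lower bounds. Section 5 assembles Table 1 and (1). Two auxiliary lemmas are proved in Appendix A.

### 1.4 Notations

Logarithms are natural, including those in the entropy $H$ and the mutual information $I$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and $\tilde\Theta$ hides powers of $\log k$. Color $i$ has $k_i$ balls. For a finitely supported signed measure $\nu$, we write $\nu_\pm$ for its positive and negative parts and $\|\nu\|=\sum_x|\nu(x)|$. Total variation distance is $\mathrm{TV}$, and
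$$d_H^2(\pi_0,\pi_1)=\sum_x\big(\sqrt{\pi_0(x)}-\sqrt{\pi_1(x)}\big)^2.$$
We use the bound $\mathrm{KL}(\mathrm{Poi}(a)\|\mathrm{Poi}(b))\le(a-b)^2/b$.

## 2 Estimators based on a random subset of colors

Let $\alpha\le1$ be a power of two. To *select at rate $\alpha$* is to retain each label with probability $\alpha$, pairwise independently. A hash function of $O(\log k)$ bits does this, so our estimators do not need the seed to be free.

### 2.1 Sweeping through the selected colors

**Theorem 1.** *If $s\ge c_1\log k$ and $1\le\Delta\le k$, then $n^*(k,\Delta,s)\lesssim k\log k+kD\log^2k/s$.*

*Proof.* Select at the smallest admissible rate $\alpha\ge\min\{1,100k/\Delta^2\}$. Let $C'$ be the number of selected colors in the urn. Then $C'/\alpha$ is unbiased for $C$, with variance at most $k(1-\alpha)/\alpha\le\Delta^2/100$. Also $\mathbb EC'\le200D$. With probability at least $0.98$, therefore, $|C'/\alpha-C|<\Delta$ and $C'\le2\cdot10^4D$.

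We compute $C'$ in phases of $\lceil4k\log k\rceil$ draws. The memory has room for $m\asymp s/\log k$ labels. In each phase, keep the $m$ smallest selected labels seen that exceed the largest label already counted, and add their number to a running total. If every color appears in every phase, then $\lceil\min\{k,2\cdot10^4D\}/m\rceil$ phases suffice. Each phase misses some color with probability at most $k^{-3}$. ∎

### 2.2 Linear estimators on the selected colors

For a sublinear sample, we apply an estimator that is linear in the fingerprints, as in [WY16], to the selected colors only. The memory now limits how large its coefficients can be.

**Theorem 2.** *Fix $\delta\in(0,1)$ and let $k$ be large. If $c_1\log k\le s\le k$, $\Delta\le k/2$ and $s\ge(k/\Delta)^{2+\delta}$, then*
$$n^*(k,\Delta,s)=O_\delta\Big(\frac{k}{\log s}\log\frac k\Delta\Big).$$

*Proof.* Put
$$\ell=\Big\lceil\log\frac{4k}{\Delta}\Big\rceil,\qquad\gamma=\frac12-\frac1{2+\delta},\qquad\rho=\frac{128\,\ell}{\gamma\log s}.$$
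The hypothesis gives $\Delta\ge ks^{\gamma-1/2}$. Consider the entire function
$$q(z)=\prod_{b=1}^{\ell}\Big(1-\frac zb\Big)\cdot\Bigg(\frac{\sin(e\sqrt{z/\ell})}{e\sqrt{z/\ell}}\Bigg)^{2\ell}.$$
It satisfies $q(0)=1$ and vanishes at $1,\dots,\ell$. For integers $x>\ell$,
$$|q(x)|\le\binom{x-1}{\ell}\Big(\frac{\ell}{e^2x}\Big)^\ell\le e^{-\ell}.$$
Since $\log(1+y)\le\sqrt y$ and $|\sin\zeta/\zeta|\le e^{|\zeta|}$, we also have $|q(z)|\le e^{8\sqrt{\ell|z|}}$.

Let $u_j=\rho^{-j}q^{(j)}(0)$, so that $\mathbb Eu_N=e^{-\rho x}q(x)$ for $N\sim\mathrm{Poi}(\rho x)$. Cauchy's estimate on $|z|=j/\rho$ gives, for $j\ge1$,
$$|u_j|\le j!\,j^{-j}e^{j/4+64\ell/\rho}\lesssim s^{\gamma/2}e^{-j/2}.$$
Take an integer $m\asymp s/\log s$, with a small implied constant, and set $g(j)=1-u_j\mathbf 1\{j<m\}$. Then $g(0)=0$ and $\|g\|_\infty\lesssim s^{\gamma/2}$.

Read $\mathrm{Poi}(\rho k)$ draws, giving up if this number exceeds $2\rho k$. The counts $N_i\sim\mathrm{Poi}(\rho k_i)$ are independent. Select at a rate $\alpha\asymp m/k$, and let
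$$\tilde C=\alpha^{-1}\sum_{i\text{ selected}}g(N_i).$$
Its bias is at most $ke^{-\ell}+O(ks^{\gamma/2}e^{-m/2})\le\Delta/4+o(\Delta)$. By pairwise independence, its standard deviation is $O(ks^{\gamma/2}/\sqrt m)=o(\Delta)$. The integer nearest to $\tilde C$ thus has error less than $\Delta$ with probability $1-o(1)$.

It remains to check the memory. With probability $0.99$, only $O(m)$ colors of the urn are selected. With probability $0.99$, a second pairwise independent hash into $O(m^2)$ values separates them. We store these hash values with counters capped at $m$. This takes $O(m\log m+\log k)$ bits, which is at most $s$. ∎

## 3 A data processing inequality for priors with matching moments

### 3.1 Statement

Consider $K$ colors with rates $\lambda=(\lambda_1,\dots,\lambda_K)\in[0,\mu]^K$. A *batch* is a vector $N$ of independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$.

A *protocol* runs for $T$ rounds. Round $t$ applies a Markov kernel to a fresh batch and produces a message $Y_t$ in a countable set. The kernel is determined by $Y_1,\dots,Y_{t-1}$ and does not depend on $\lambda$. The protocol has *cost* at most $B$ if $H(Y_1,\dots,Y_T)\le B$ for every fixed $\lambda$.

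**Theorem 3.** *Let $L\ge2$ be an integer with $e^L\ge K^2T$, and let $\mu=1/L$. Let $\pi_0,\pi_1$ be finitely supported distributions on $[0,\mu/3]\cup\{\mu\}$ with the same first $L$ moments and the same mass $w>0$ at $\mu$. Let $P_b$ be the law of the transcript of a protocol of cost at most $B$, when the rates are drawn once, independently, from $\pi_b$. Then*
$$\mathrm{TV}(P_0,P_1)\lesssim\frac{L^2}{w}\sqrt{B+1}\;d_H(\pi_0,\pi_1).$$

For comparison, observing $B$ of the rates exactly gives the bound $\sqrt B\,d_H(\pi_0,\pi_1)$.

The proof shows that a color contributes almost nothing unless the protocol gathers substantial information about it, and that only about $B$ colors are of this kind. Adding their contributions in absolute value would give a factor $B$. To get $\sqrt B$ we need cancellation, although the set of these colors itself depends on the unknown rates. We handle this by letting auxiliary rounds *mark* the set, and then analyzing the marks as further messages.

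### 3.2 The influence of a color

The auxiliary rounds will use two batches. In this subsection, therefore, a round may use two independent batches $N,N'$, and we write $X_j=(N_j,N_j')$.

Consider a round with a given kernel and message $Y$. The *influence* of color $j$ on this round is
$$h_j=\sup_{-1\le f\le1}\operatorname{Var}\big(\mathbb E[f(X_j)\mid Y]\big),\quad\text{computed with $\lambda_j$ replaced by $\mu$.}$$
It depends on the kernel and on the other rates $\lambda_{-j}$, but not on $\lambda_j$. We have
$$h_j\le\frac8L,\qquad\sum_{j:\lambda_j=\mu}h_j\le2H(Y).\tag{2}$$
The first bound holds because $X_j\ne(0,0)$ with probability at most $2\mu$. For the second, Pinsker's inequality gives $h_j\le2I(X_j;Y)$ when $\lambda_j=\mu$, and the $X_j$ are independent.

Now fix a protocol, a color $j$ and the rates $\lambda_{-j}$. Write $\mathbb E_x$ for expectation when $\lambda_j=x$. Let $A_t$ be the total influence of $j$ on the first $t$ rounds. It is determined by the first $t-1$ messages.

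**Lemma 1.** *Let $\sigma$ be a stopping time with $A_\sigma\le10/L$, and let $F\in[0,1]$ be a function of the first $\sigma$ messages. Both may depend on $\lambda_{-j}$. Then:*

*(a) For all $x\in[0,\mu]$, we have $\mathbb E_xF\lesssim\mathbb E_\mu F+e^{-L}$.*

*(b) If $\nu$ is supported on $[0,\mu/3]$ and annihilates all polynomials of degree at most $L$, then $\big|\sum_x\nu(x)\mathbb E_xF\big|\lesssim e^{-L}\|\nu\|$.*

*Proof.* For complex $z$ with $|z|\le\mu$, let
$$\psi_z(X_j)=e^{2(\mu-z)}(z/\mu)^{N_j+N_j'}.$$
Then $\mathbb E_\mu\psi_z=1$ and $|\psi_z|\le e^{4/L}$. Let $X_{t,j}$ be the data of color $j$ in round $t$, and set
$$W_t=\mathbb E_\mu[\psi_z(X_{t,j})\mid Y_1,\dots,Y_t],\qquad\Lambda_t(z)=W_1\cdots W_t.$$
For $x\in[0,\mu]$, the product $\Lambda_t(x)$ is the likelihood ratio of the first $t$ messages under rate $x$ against rate $\mu$.

Work under $\lambda_j=\mu$ and condition on the past. Then $W_t$ has mean $1$ and variance $O(A_t-A_{t-1})$, and it lies in the disc of radius $e^{4/L}$. On this disc, the Hessian of $\zeta\mapsto|\zeta|^L$ has norm at most $e^4L^2$. Taylor's theorem gives an absolute constant $a$ with
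$$\mathbb E_\mu\big[|W_t|^L\mid Y_1,\dots,Y_{t-1}\big]\le1+aL^2(A_t-A_{t-1}).$$
Hence $|\Lambda_t(z)|^Le^{-aL^2A_t}$ is a supermartingale, and $\mathbb E_\mu|\Lambda_\sigma(z)|^L\le e^{10aL}$.

The function $\Phi(z)=\mathbb E_\mu[F\Lambda_\sigma(z)]$ is analytic for $|z|<\mu$, and $\Phi(x)=\mathbb E_xF$ for $x\in[0,\mu]$. By Hölder's inequality,
$$|\Phi(z)|\le e^{10a}(\mathbb E_\mu F)^{1-1/L}\le e^{10a+1}\big(\mathbb E_\mu F+e^{-L}\big),\qquad|z|\le\mu.$$
This proves (a). It also shows that $\Phi$ is bounded on the disc by an absolute constant. By Cauchy's estimates, $\Phi$ is within $O(3^{-L})$ of its Taylor polynomial of degree $L$ on $[0,\mu/3]$. This proves (b). ∎

The next lemma bounds an influence by the bias of a coin that can be tossed without knowing the rates.

**Lemma 2.** *Let $Q$ be a kernel that uses one batch, with message $Y$. There are functions $r_1,\dots,r_K$ of two batches, with values in $[0,1]$ and depending only on $Q$, such that $p_j(\lambda)=\mathbb E\,r_j(N,N')$ satisfies*
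$$\sum_jp_j(\lambda)\le H(Y)\ \text{ for every }\lambda,\qquad h_j\le8p_j(\lambda)\ \text{ if }\lambda_j=\mu.$$

*Proof.* Let $U_1,\dots,U_K$ be independent fair signs. Form $N^U$ by taking coordinate $j$ from $N$ if $U_j=1$, and from $N'$ otherwise. Then $N^U$ and $N^{-U}$ are independent batches. Draw $Y$ from $Q(\cdot\mid N^U)$ and define
$$r_j(v,v')=I(U_j;Y\mid N=v,N'=v')\le\log2.$$
The signs are independent, so $\sum_jp_j\le I(U;Y\mid N,N')\le H(Y)$.

Since $Q$ uses one batch, it suffices to consider functions $f$ of one count in the definition of $h_j$. As $N^{-U}$ is independent of $Y$,
$$\mathbb E[f(N_j^U)\mid Y]-\mathbb Ef(N_j^U)=\mathbb E\big[U_j\,(f(N_j)-f(N_j'))\mid Y\big].$$
For $|f|\le1$, the mean square of the right side is at most $4\,\mathbb E\big[\mathbb E[U_j\mid Y,N,N']^2\big]$. By Pinsker's inequality, this is at most $8p_j$. ∎

### 3.3 Proof of Theorem 3

Let $\nu=\pi_1-\pi_0$, which satisfies the hypothesis of Lemma 1(b). For $u\in(0,1)$, draw the rates independently from $\pi_u=(1-u)\pi_0+u\pi_1$. Put
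$$g_j=\frac{\nu(\lambda_j)}{\pi_u(\lambda_j)},\qquad J=\mathbb Eg_j^2.$$
Then
$$\|\nu\|^2\le J\le\frac{2\,d_H^2(\pi_0,\pi_1)}{\min\{u,1-u\}}.\tag{3}$$
For any function $F\in[0,1]$ of the transcript, $\frac{d}{du}\mathbb EF=\mathbb E\big[F\sum_jg_j\big]$. We will show that
$$\Big|\mathbb E\Big[F\sum_jg_j\Big]\Big|\lesssim\frac{L^2}{w}\sqrt{(B+1)J}.\tag{4}$$
The theorem then follows by integrating over $u$ and using (3).

**The marks.** Before each original round, and for each color $i$ in turn, insert $8L^2$ *trials of $i$*. A trial takes two fresh batches and overwrites their $i$th coordinates with independent $\mathrm{Poi}(\mu)$ counts. It then succeeds with probability $r_i(N,N')$, where $r_i$ is given by Lemma 2 for the kernel of the coming original round.

Color $i$ is *marked* at its first success, and its later trials send a constant message. The original rounds ignore the trials. Let $\chi_i$ indicate that $i$ is eventually marked.

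The original rounds, together with the trials of any set of colors, form a protocol in the sense of Section 3.2. A color has zero influence on its own trials.

Let $\mathcal B_j$ be the event that the total influence of $j$ on the original rounds exceeds $1/L$ while $j$ is still unmarked. Condition on $\lambda$ and on the original transcript. If $j$ has influence $h$ on some original round, then by Lemma 2 the trials of $j$ inserted just before that round all fail with probability at most $(1-h/8)^{8L^2}\le e^{-L^2h}$. Hence
$$\mathbb P[\mathcal B_j\mid\lambda]\le e^{-L}\quad\text{for every }\lambda.\tag{5}$$

**Step 1: unmarked colors are negligible.** Fix $\lambda_{-j}$, and consider the original rounds with the trials of $j$. Let $\sigma$ be the first time that $A_t>1/L$, or the last round if there is no such time. By (2), $A_\sigma\le9/L$.

Outside $\mathcal B_j$, the variable $F(1-\chi_j)$ equals $F(1-\chi_j)\mathbf 1\{A_\sigma\le1/L\}$, which is determined at time $\sigma$. Apply Lemma 1(b) and (5), then average over $\lambda_{-j}$. This gives
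$$\big|\mathbb E[F(1-\chi_j)g_j]\big|\lesssim e^{-L}\|\nu\|.$$
With $G=\sum_j\chi_jg_j$, we obtain
$$\Big|\mathbb E\Big[F\sum_jg_j\Big]\Big|\le(\mathbb EG^2)^{1/2}+O(Ke^{-L}\|\nu\|).\tag{6}$$

**Step 2: few colors are marked.** Let $a_j=\mathbb P[\chi_j=1\mid\lambda_j=\mu]$. When $\lambda_j=\mu$, overwriting coordinate $j$ does not change the law of a batch. The union bound over trials, Lemma 2 and the chain rule for entropy therefore give
$$w\sum_ja_j=\mathbb E\sum_{j:\lambda_j=\mu}\chi_j\le8L^2B.\tag{7}$$
Next apply Lemma 1(a) to the event that $j$ is marked by the time $\sigma$ of Step 1. A later mark can occur only on $\mathcal B_j$. Thus
$$\mathbb P[\chi_j=1\mid\lambda_j=x]\lesssim a_j+e^{-L}\quad\text{for all }x.\tag{8}$$
In particular, the diagonal terms of $\mathbb EG^2$ satisfy
$$\sum_j\mathbb E[\chi_jg_j^2]\lesssim J\Big(1+\sum_ja_j\Big).\tag{9}$$

**Step 3: the cross terms nearly cancel.** For $i\ne j$, let $E_{ij}$ be the event that both colors are marked and $i$ is marked first. The cross terms of $\mathbb EG^2$ add up to $2\sum_{i\ne j}\mathbb E[g_ig_j\mathbf 1_{E_{ij}}]$. Let $R_{ij}$ be the total influence of $j$ on the trials of $i$.

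Fix $\lambda_{-j}$, and consider the original rounds with the trials of both $i$ and $j$. Let $\sigma$ now be the first time that the total influence of $j$ exceeds $2/L$, or the last round if there is no such time. Then $A_\sigma\le10/L$.

The part of $E_{ij}$ on which $j$ is marked by time $\sigma$ is determined at time $\sigma$, so Lemma 1(b) applies to it. On the rest of $E_{ij}$, either $\mathcal B_j$ occurs, or the influence of $j$ on the trials of $i$ exceeds $1/L$ by time $\sigma$. This last event is also determined at time $\sigma$. By Lemma 1(a) and Markov's inequality, its probability under any value of $\lambda_j$ is $O(L\,\mathbb E_\mu R_{ij}+e^{-L})$. Altogether,
$$\Big|\sum_x\nu(x)\,\mathbb E_x\mathbf 1_{E_{ij}}\Big|\lesssim\|\nu\|\big(L\,\mathbb E_\mu R_{ij}+e^{-L}\big).$$
Multiplying by $|g_i|$ and averaging over $\lambda_{-j}$ gives
$$\big|\mathbb E[g_ig_j\mathbf 1_{E_{ij}}]\big|\lesssim\frac{L\|\nu\|}{w}\,\mathbb E\big[|g_i|\,\mathbf 1\{\lambda_j=\mu\}\,R_{ij}\big]+e^{-L}\|\nu\|^2.\tag{10}$$

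We now sum over $j$, using the fact that the trials of one color have small entropy. A trial with success probability $p$ has entropy at most $(L+1)p+e^{-L}$. Color $i$ has at most $8L^2T$ trials, of which at most one succeeds. Given $\lambda$, the expected sum of their success probabilities is therefore $\mathbb E[\chi_i\mid\lambda]$. By (2),
$$\mathbb E\Big[\sum_{j\ne i:\,\lambda_j=\mu}R_{ij}\ \Big|\ \lambda\Big]\lesssim L\,\mathbb E[\chi_i\mid\lambda]+L^2Te^{-L}.$$
Moreover, (8) gives $\mathbb E[|g_i|\chi_i]\lesssim\|\nu\|(a_i+e^{-L})$. Summing (10) yields
$$\sum_{i\ne j}\big|\mathbb E[g_ig_j\mathbf 1_{E_{ij}}]\big|\lesssim\|\nu\|^2\Big(\frac{L^2}{w}\sum_ia_i+\frac{L^3}{w}KTe^{-L}+K^2e^{-L}\Big).$$
Combining this with (3), (7), (9) and $e^L\ge K^2T$, we get $\mathbb EG^2\lesssim L^4w^{-2}(B+1)J$. Now (4) follows from (6). ∎

## 4 Optimality of the sample complexity

Both lower bounds use the following signed measure, constructed in Appendix A.

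**Lemma 3.** *There is an absolute constant $c_2\ge1$ with the following property. Let $\ell,L$ be integers with $1\le\ell\le L/4$, and let $M=\lceil L^2/\ell\rceil$. Then some signed measure $\nu$ on $\{0,\dots,M\}$ annihilates all polynomials of degree at most $L$ and satisfies*
$$\sum_x(1+x^2)|\nu(x)|=1,\qquad-\nu(0)\ge e^{-c_2\ell}.$$

### 4.1 Communication and superlinear sample size

Let $L=\lceil4\log k\rceil$. For $\varphi:\mathbb Z_+\to[0,1]$ with $\varphi(0)=0$, define the discrete approximation error
$$\mathcal E(\varphi)=\min_{\deg P\le L}\ \max_{x\in\{0,\dots,L^2\}}|\varphi(x)-P(x)|.$$
The number of colors corresponds to $\varphi(x)=\mathbf 1\{x>0\}$. For this function, Lemma 3 with $\ell=1$ gives $\mathcal E(\varphi)\ge e^{-c_2}$.

**Theorem 4.** *Let $k$ be large. Suppose that $T\ge1$ machines, each holding at most $k/(10\log k)^3$ draws, speak in turn and send at most $B$ bits in total. Suppose that on every urn of $k$ balls, the transcript and the shared seed yield an estimate of $\sum_i\varphi(k_i)$ whose error is less than $\Delta$ with probability at least $0.9$. Then*
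$$B+T\log k\gtrsim\frac{\mathcal E(\varphi)^2D}{\log^8k}.$$

*Proof.* We may assume that $T\le k$ and $\mathcal E(\varphi)>0$. Set
$$M=L^2,\qquad K=\Big\lfloor\frac{k}{6M}\Big\rfloor,\qquad\tau=\frac{1}{3LM},\qquad\eta=\frac{2\Delta+12\sqrt K}{\mathcal E(\varphi)K}.$$
It suffices to prove that $B+T\log k\gtrsim L^{-4}\eta^{-2}$. This is trivial if $\eta>1$, so assume $\eta\le1$.

By linear programming duality, some $\nu$ on $\{0,\dots,M\}$ annihilates polynomials of degree at most $L$ and has $\|\nu\|=1$ and $\sum_x\varphi(x)\nu(x)=\mathcal E(\varphi)$. Define
$$\pi_0=\tfrac12\delta_{3M}+\tfrac12(|\nu|-\eta\nu),\qquad\pi_1=\tfrac12\delta_{3M}+\tfrac12(|\nu|+\eta\nu).$$
Then $d_H(\pi_0,\pi_1)\le\eta$.

Under hypothesis $b$, draw $k_1,\dots,k_K$ independently from $\pi_b$. Their sum $S$ is at most $k/2$. Give the remaining $k-S$ balls one further color, the *filler*. The two means of $\sum_{i\le K}\varphi(k_i)$ differ by $2\Delta+12\sqrt K$. With probability $0.99$, the whole functional lies within $6\sqrt K$ of the relevant mean. Thresholding the estimate thus gives a test with error at most $0.11$ under each hypothesis.

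We turn this test into a protocol of the kind in Section 3.1, with rates $\lambda_i=\tau k_i$ for $i\le K$. The protocol must supply the filler itself, so it first estimates $S$.

1. Each of the first $200T$ rounds announces its total count, which is $\mathrm{Poi}(\tau S)$. Let $\hat S$ be the sum of these totals divided by $200T\tau$, truncated at $k$. For every urn, $\mathbb E(\hat S-S)^2\le S/(200T\tau)$.
2. Each of the next $T$ rounds adds $\mathrm{Poi}(\tau(k-\hat S))$ filler balls to its batch and shuffles the result. It then runs the next machine on an initial segment of the required length, padding arbitrarily if there are too few balls.

If $\hat S$ were equal to $S$, each shuffled batch would consist of $\mathrm{Poi}(\tau k)$ independent draws from the urn. A machine needs at most $\tau k/2$ draws, so all batches would be long enough except with probability $Te^{-\tau k/8}\le0.01$. The expected divergence caused by using $\hat S$ is at most
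$$\frac{T\tau\,\mathbb E(\hat S-S)^2}{k-S}\le\frac1{200}.$$
By Pinsker's inequality, this adds at most $0.05$ to the error. The test therefore errs with probability at most $0.17$ under each hypothesis. For some value of the shared seed, the two transcript laws are at total variation distance at least $0.66$.

The protocol has cost $O(B+T\log k)$. Its rates lie in $[0,1/(3L)]\cup\{1/L\}$, and $e^L\ge201K^2T$. Theorem 3 with $w=1/2$ gives $1\lesssim L^2\eta\sqrt{B+T\log k}$, as required. ∎

### 4.2 Sublinear sample size

To obtain constant factors, we use the memory constraint at every instant. The following lemma is proved in Appendix A.

**Lemma 4.** *Let finitely many colors arrive according to independent Poisson processes on $[0,1]$, with total counts $N_i$. Suppose the arrivals drive a deterministic automaton with $W$ states, and let $F\in[0,1]$ be a function of its final state. Let $\mathcal I$ be a set of colors of rate $\mu>0$. If $g$ is bounded and $\mathbb Eg(N)=\mathbb E[Ng(N)]=0$ for $N\sim\mathrm{Poi}(\mu)$, then*
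$$\Big|\mathbb E\Big[F\sum_{i\in\mathcal I}g(N_i)\Big]\Big|\le\|g\|_\infty\sqrt{2\mu\log W}.$$

**Theorem 5.** *For large $k$, $\log k\le s\le k$ and $1\le\Delta\le ck$,*
$$n^*(k,\Delta,s)\gtrsim\frac{k\log(k/\Delta)}{\log(sk/\Delta)}.$$

*Proof.* The right side never exceeds $k$, and it is of order $k$ at $\Delta=\sqrt k$. By monotonicity we may assume $\Delta\ge\sqrt k$. With a large constant $c_3$, put
$$\epsilon=\frac\Delta k,\qquad\ell=\Big\lfloor\frac{\log(1/\epsilon)}{2c_2}\Big\rfloor,\qquad L=\Big\lceil c_3\log\frac s\epsilon\Big\rceil.$$
Take $M$ and $\nu$ from Lemma 3, so that $-\nu(0)\ge\sqrt\epsilon$. Suppose that some estimator succeeds with $n=\lfloor kL/(32M)\rfloor$ draws. Since $n\asymp k\ell/L$, it is enough to reach a contradiction.

Let $\kappa=10^{-4}$ and $w=\kappa/(4M^2)$. Define
$$\pi_0=\kappa\nu_-+w\delta_{2M}+\beta\delta_0,\qquad\pi_1=\kappa\nu_++w\delta_{2M}+\beta\delta_0,$$
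where the same $\beta$ normalizes both. The priors have equal means, and their first two moments are at most $2\kappa$.

Draw $k_1,\dots,k_{k-1}$ independently from $\pi_b$, and let $S$ be their sum. Except with probability $2\kappa$ we have $S<k$, and a filler color completes the urn. The expected numbers of colors with $k_i>0$ differ by at least $(k-1)\kappa\sqrt\epsilon$. This exceeds $12\Delta$ when $c$ is small, while the standard deviations are at most $\sqrt k/2\le\Delta/2$. Thresholding $\hat C$ therefore gives a test $F\in\{0,1\}$ with error at most $0.12$ under each hypothesis.

Let $\rho=2n/k\le1$. Run this test on the first $n$ arrivals of a Poisson stream on $[0,1]$, in which color $i$ has rate $\rho k_i$ and the filler has the fixed rate $\rho(k-\mathbb ES)$. With the correct filler rate $\rho(k-S)$, there would be at least $n$ arrivals with probability $1-o(1)$. The fixed rate causes an expected divergence of at most $\rho\operatorname{Var}(S)/(k-\mathbb ES)\le3\kappa$. Writing $\mathbb E_u$ for expectation in this stream under the prior $(1-u)\pi_0+u\pi_1$, we conclude that
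$$\mathbb E_1F-\mathbb E_0F\ge0.7.\tag{11}$$
Fix a seed for which (11) holds. Together with a sample counter, the estimator is then an automaton with $W=2^s(n+1)$ states, and $\log W\le2s$.

Let $\mu=2M\rho\le L/8$, and define
$$g(j)=\kappa\sum_x\nu(x)\frac{\mathbb P[\mathrm{Poi}(\rho x)=j]}{\mathbb P[\mathrm{Poi}(\mu)=j]}=\kappa e^\mu\sum_x\nu(x)\,e^{-\mu x/(2M)}\Big(\frac{x}{2M}\Big)^j.$$
Since $\nu$ annihilates $1$ and $x$, the function $g$ satisfies the moment conditions of Lemma 4. Now expand the exponential in powers of $x/(2M)\le1/2$. All terms of total degree at most $L$ vanish, so $\|g\|_\infty\le\kappa e^{2\mu}2^{-L}$.

Given $N_i$, the arrival times of color $i$ are uniform, whatever its rate. Hence
$$\frac{d}{du}\mathbb E_uF=\sum_i\sum_x\kappa\nu(x)\,\mathbb E_u[F\mid k_i=x]=\frac1w\,\mathbb E_u\Big[F\sum_{i:k_i=2M}g(N_i)\Big].$$
Condition on the multiplicities and apply Lemma 4. As $M\le L^2$, the derivative is at most
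$$4M^2e^{L/4}2^{-L}\sqrt{Ls}\le4L^5e^{-0.4L}\sqrt s.$$
For large $c_3$ this is less than $0.1$, which contradicts (11). ∎

## 5 Proof of results in Table 1

- **Upper bounds.** The first two rows follow from Theorem 1, and the third from Theorem 2.

- **Lower bounds.** Theorem 5 gives the third row, where $\log(sk/\Delta)\asymp\log s$. It also gives $\Omega(k)$ in the first two rows, where $\log(sk/\Delta)\asymp\log(k/\Delta)$.

  For the remaining term, cut a stream of $n\gtrsim k$ draws into $T=O(n\log^3k/k)$ blocks of at most $k/(10\log k)^3$ draws. Give each block to a machine, which runs the estimator and broadcasts its $s$-bit state. Since $s\ge\log k$, Theorem 4 gives $Ts\gtrsim D/\log^8k$. Hence $n\gtrsim kD/(s\log^{11}k)$.

- **The bounds in (1).** Every message is nonempty, so $T\le B$ and the lower bound follows from Theorem 4. For the upper bound, select colors as in Theorem 1 and use $O(\log^4k)$ machines, which together hold at least $4k\log k$ draws. Each announces the selected labels that it holds and that have not yet been announced. The protocol gives up after $2\cdot10^4D$ labels.

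## Appendix A. Proof of auxiliary lemmas

*Proof of Lemma 3.* We use [WY16, Lemma 1] in the following equivalent form. For every polynomial $V$ of degree at most $L$ and every integer $M'>L$,
$$\sum_{x=0}^{M'}V(x)^2\le\frac{\binom{M'+L+1}{L+1}}{\binom{M'}{L+1}}\sum_{x=1}^{M'}V(x)^2.\tag{12}$$
The ratio is at most $\exp\big((L+1)^2/(M'-L)\big)$. Since $M\ge4L\ge16$, it is at most $e^{8\ell}$ whenever $M'\ge M-3$.

Let $P$ have degree at most $L$, with $|P(x)|\le x^2$ for $x=1,\dots,M$. Write
$$P(x)=R(x)+(x-1)(x-2)(x-3)V(x),$$
where $R$ is the quadratic interpolant of $P$ at $1,2,3$. The coefficients of $R$ are bounded, so $|V(x)|\lesssim1/x$ for $x=4,\dots,M$. Applying (12) to four successive translates of $V$ gives
$$V(0)^2\le e^{32\ell}\sum_{x=4}^MV(x)^2\lesssim e^{32\ell}.$$
Thus $|P(0)|\lesssim e^{16\ell}$.

By the Hahn–Banach theorem, there are weights $\nu(1),\dots,\nu(M)$ with $\sum_xx^2|\nu(x)|\lesssim e^{16\ell}$ such that $\sum_{x\ge1}\nu(x)P(x)=P(0)$ for all $P$ of degree at most $L$. Set $\nu(0)=-1$ and normalize. ∎

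*Proof of Lemma 4.* Let $N_i(t)$ be the counting processes, $\lambda_i$ their rates, and $Z_t$ the state at time $t$. Put
$$b_t(j)=\mathbb E[g(j+1+N')-g(j+N')],\qquad N'\sim\mathrm{Poi}(\mu(1-t)).$$
Then $|b_t|\le2\|g\|_\infty$. For $i\in\mathcal I$, we have $\mathbb Eb_t(N_i(t))=\mu^{-1}\operatorname{Cov}(g(N_i),N_i)=0$. The Doob martingale of $g(N_i)$ gives
$$g(N_i)=\int_0^1b_t(N_i(t-))\,\big(dN_i(t)-\mu\,dt\big).$$

The process $Z$ is a Markov chain. Let $\xi_{i,t}(z)$ be the change in $\mathbb E[F\mid Z_t]$ caused by an arrival of color $i$ in state $z$. Then
$$F-\mathbb EF=\sum_i\int_0^1\xi_{i,t}(Z_{t-})\,\big(dN_i(t)-\lambda_i\,dt\big).$$
The isometry for Poisson integrals gives $\sum_i\lambda_i\int_0^1\mathbb E\,\xi_{i,t}(Z_t)^2\,dt=\operatorname{Var}F\le1/4$. It also gives
$$\mathbb E\Big[F\sum_{i\in\mathcal I}g(N_i)\Big]=\mu\sum_{i\in\mathcal I}\int_0^1\mathbb E\Big[\xi_{i,t}(Z_t)\,\mathbb E[b_t(N_i(t))\mid Z_t]\Big]\,dt.\tag{13}$$
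By Pinsker's inequality and the independence of the counts,
$$\sum_{i\in\mathcal I}\mathbb E\Big[\mathbb E[b_t(N_i(t))\mid Z_t]^2\Big]\le8\|g\|_\infty^2\sum_iI(N_i(t);Z_t)\le8\|g\|_\infty^2\log W.$$
The lemma follows by applying the Cauchy–Schwarz inequality to (13). ∎
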